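\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\cA}{\mathbb{A}}
\newcommand{\cC}{\mathbb{C}}
\newcommand{\cV}{\mathbb{V}}
\newcommand{\FL}{\mathbb{FL}_{ew}}
\newcommand{\fl}{$\mathrm{FL}_{ew}$}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Scan}{\mathsf{Scan}}
\newcommand{\Conf}{\mathsf{C}}
\newcommand{\Rule}{\mathsf{R}}
\newcommand{\apart}{\mathrel{\#}}
\newcommand{\termDef}[1]{\textbf{\textit{#1}}}
\let\leq=\leqslant
\let\geq=\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Local finiteness and the undecidability of modal many-valued logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

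\begin{abstract}
We prove that the global modal logic of Kripke frames evaluated over a class of \fl-algebras is undecidable, already in one variable, whenever the variety generated by the class is not locally finite. Nothing else is assumed about the algebras. This is one half of an exact characterization: the rules valid over all \fl-algebras can be recursively separated from those refutable over the class if and only if the size of its $k$-generated subalgebras has a recursive bound. We also obtain non-axiomatizability results for finite models and for finite or compact algebras. Finally, we classify the global modal logics over the chains of all consistent axiomatic extensions of H\'ajek's Basic Logic. They are \textsc{ExpTime}-complete if the extension is $n$-contractive for some $n$, and undecidable otherwise.
\end{abstract}

\maketitle

\section{Introduction}

A modal many-valued logic, in the sense of Fitting \cite{Fi} and H\'ajek \cite{Ha98}, is obtained by evaluating formulas on Kripke frames with values in residuated lattices, reading $\Box$ and $\Diamond$ as infimum and supremum. The construction applies to every class of \fl-algebras, and so to intuitionistic, intermediate and fuzzy logics alike (see \cite{BEGR}). Its global consequence relation, where premises are assumed at all worlds, corresponds to reasoning from a terminology in fuzzy description logic. A basic question is which algebras of truth values make this relation decidable.

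The known answers concern particular kinds of algebras. For a single finite algebra the problem is decidable. In fuzzy description logic, undecidability was established for the Product and \L ukasiewicz t-norms \cite{BP11,CS}, for many other continuous t-norms \cite{BDP15}, and for certain infinite De Morgan lattices \cite{BP14}, while the G\"odel t-norm gives decidable logics \cite{BDP14}. The work closest to ours is that of Vidal \cite{Vi}. She proves that three-variable global consequence over classical frames is undecidable for every class of algebras which are linearly ordered, are weakly saturated (an Archimedean condition), and do not all satisfy a common identity $x^{n+1}=x^n$. She also proves that the standard \L ukasiewicz and Product cases are not axiomatizable.

Vidal's reduction stores numbers as powers of one element. Its hypotheses exclude the classes of all MV-chains, all BL-chains and all MTL-chains, which are the general semantics of the main fuzzy logics, as well as the class of all \fl-algebras. For Heyting algebras and other $n$-contractive classes, powers cannot store large numbers at all.

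We show that all three hypotheses can be replaced by a single weaker one.
\begin{quote}
\emph{If a class of \fl-algebras generates a variety that is not locally finite, then its global modal logic is undecidable, even in one variable} (Theorem \ref{th:undec}).
\end{quote}
Thus a propositional logic with infinitely many non-equivalent formulas in some finite set of variables has an undecidable global modal logic, whichever class of algebras is chosen as its semantics. For MTL-algebras and for $n$-contractive algebras, the same holds when the accessibility relation is many-valued too (Theorem \ref{th:valued}).

The proof gives recursive inseparability, as in Trakhtenbrot's theorem, and in that form it has a converse. Some decidable set of rules lies between the global modal logic of all \fl-algebras and that of a given class \emph{if and only if} the size of the $k$-generated subalgebras of members of the class is bounded by a recursive function of $k$ (Theorem \ref{th:exact}). Separability cannot be replaced here by decidability, even for finitely axiomatized varieties (Theorem \ref{th:counter}). It can for the chains of any variety of BL-algebras, where we obtain a complete classification (Theorem \ref{th:BL}).

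Several tools come from elsewhere. In place of powers we use the \emph{natural chain} of a finitely generated algebra, an enumeration of its elements whose successor function is computed by a recursive program. This device is due to Urzyczyn in the theory of program schemes (see \cite{Ur} and \cite[Chapter 12]{HKT}). The difficulty here is that premises can express neither that two truth values differ nor that a computation terminates. We replace equality tests by comparisons with two thresholds, obtained from a subdirectly irreducible quotient, and show that even non-terminating computations cannot produce wrong answers. Coding many variables by one is a familiar technique \cite{Hal}. Building models by repeated superamalgamation was used for one-variable predicate logics in \cite{BH,CMT}. Our decision procedure is an elimination of order types, in the spirit of \cite{LM,BDP14,CMRR}.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:undec} proves the undecidability theorem, and Section \ref{sec:exact} the exact characterization. Section \ref{sec:nonax} deals with non-axiomatizability and Section \ref{sec:BL} with the extensions of Basic Logic. Two proofs are deferred to the Appendix.

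\section{Preliminaries}\label{sec:prelim}

An \termDef{\fl-algebra} $\alg A=\langle A;\wedge,\vee,\cdot,\to,0,1\rangle$ is a bounded lattice with a commutative monoid operation whose unit is the top element $1$, such that $ab\leq c$ if and only if $a\leq b\to c$. Their variety is denoted by $\FL$. We put $\neg a\coloneqq a\to0$ and $a\leftrightarrow b\coloneqq(a\to b)\wedge(b\to a)$, so $a\leftrightarrow b=1$ exactly when $a=b$. An algebra is \termDef{$n$-contractive} if it satisfies $x^{n+1}=x^n$. The linearly ordered algebras, or \termDef{chains}, generate the variety of \termDef{MTL-algebras}. \termDef{BL-algebras} are the MTL-algebras satisfying $x(x\to y)=x\wedge y$.

We write $\models$ for propositional consequence over $\FL$, with $1$ as the designated value. We use four standard facts; see \cite{GJKO}, and also \cite{OK} for the last one.
\begin{itemize}
\item[(F1)] In a subdirectly irreducible \fl-algebra, $a\vee b=1$ implies $a=1$ or $b=1$.
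\item[(F2)] If $\Delta\cup\Delta'\models\chi$, then $\Delta\models\delta\to\chi$ for some finite product $\delta$ of members of $\Delta'$, repetitions being allowed.
\item[(F3)] Every \fl-algebra embeds into a complete one by a map preserving all existing infima and suprema.
\item[(F4)] If $\models\alpha\to\beta$, then $\models\alpha\to\chi$ and $\models\chi\to\beta$ for some $\chi$ whose variables occur in both $\alpha$ and $\beta$.
\end{itemize}

\begin{definition}
A class $\cA$ of \fl-algebras is \termDef{locally finite} if there is $f\colon\mathbb N\to\mathbb N$ such that every $k$-generated subalgebra of a member of $\cA$ has at most $f(k)$ elements. It is \termDef{recursively locally finite} if $f$ can be chosen recursive.
\end{definition}

\begin{lemma}\label{lem:bound}
There is a recursive function $\beta$ such that a $k$-generated subdirect product of \fl-algebras with at most $N$ elements has at most $\beta(k,N)$ elements.
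\end{lemma}
\begin{proof}
We can compute the number $m$ of isomorphism types of algebras with at most $N$ elements and $k$ named generators. Projections onto factors of the same type have the same kernel, so $N^m$ is a bound.
\end{proof}

Applied to free algebras, the lemma shows that $\cA$ is locally finite exactly when the variety it generates is locally finite in the usual sense, that is, when its propositional logic is locally tabular. If the theorems of that logic are recursively enumerable, local finiteness is automatically recursive: search for $d$ such that each formula of depth $d+1$ in $k$ variables is equivalent to one of depth at most $d$.

\begin{definition}
An \termDef{$\alg A$-Kripke model} $\langle W,R,e\rangle$ consists of a non-empty set $W$, a relation $R\subseteq W^2$, and values $e(w,p)\in A$ for the variables. Propositional connectives are computed world by world in $\alg A$, and
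\[e(w,\Box\psi)\coloneqq\bigwedge_{Rwv}e(v,\psi),\qquad e(w,\Diamond\psi)\coloneqq\bigvee_{Rwv}e(v,\psi).\]
All models are assumed to be \termDef{safe}, meaning that these infima and suprema exist.
\end{definition}

The \termDef{height} of a world is the supremum of the lengths of the paths starting at it. A \termDef{rule} is a pair $\langle\Gamma,\varphi\rangle$ of a finite set of modal formulas and a modal formula. A model \termDef{refutes} it if every member of $\Gamma$ has value $1$ at every world, while $\varphi$ has a value other than $1$ at some world. The \termDef{global logic} $\vdash_\cC$ of a class $\cC$ of models is the set of rules refuted by no member of $\cC$.

As in \cite{Vi}, $K\cA$ is the class of models over members of $\cA$, and $\omega K\cA$ the class of those with finitely many worlds. We let $T\cA$ consist of those whose frame is a finite tree with its child relation. Thus
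\[{\vdash_{K\FL}}\ \subseteq\ {\vdash_{K\cA}}\ \subseteq\ {\vdash_{\omega K\cA}}\ \subseteq\ {\vdash_{T\cA}}.\]

A \termDef{register machine} has finitely many registers $r_i$ and finitely many states. It starts in a state $q_0$ with all registers equal to $0$. Each state carries one of the following instructions:
\begin{itemize}
\item perform $r_i\coloneqq0$, or $r_i\coloneqq r_j$, or $r_i\coloneqq r_i+1$, and go to $q'$;
\item if $r_i=r_j$ go to $q'$, and otherwise go to $q''$;
\item accept, or reject.
\end{itemize}
From an index $e$ of a partial recursive function $\{e\}$ one can compute a machine $P_e$ that accepts if $\{e\}(0)=1$ and rejects if $\{e\}(0)=0$. In particular, no decidable set separates the accepting machines from the rejecting ones (see \cite{Cu}).

\section{Undecidability beyond local finiteness}\label{sec:undec}

\begin{theorem}\label{th:undec}
Let $\cA$ be a class of \fl-algebras that is not recursively locally finite. For every class $\cC$ of models with $T\cA\subseteq\cC\subseteq K\FL$, the one-variable fragment of $\vdash_\cC$ is undecidable. In particular, $\vdash_{K\cA}$ and $\vdash_{\omega K\cA}$ are undecidable whenever $\cA$ is not locally finite.
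\end{theorem}

One variable is optimal, since variable-free formulas take their classical values in $\{0,1\}$. The theorem applies to every class satisfying no identity $x^{n+1}=x^n$. This includes the classes in \cite{Vi}, although we need finite trees where finite paths suffice there. It also applies to the Heyting algebras of any intermediate logic that is not locally tabular.

For an example with contractive chains, take
\[0<b_0<\dots<b_{2N}<a_0<\dots<a_N<1,\]
let $a_ia_j\coloneqq b_{i+j}$, and let all other products of elements below $1$ be $0$. These chains are $3$-contractive, but their class is not locally finite, because $a_{i+1}=a_0\to a_1a_i$.

We will derive Theorem \ref{th:undec} from the following reduction, which does not depend on $\cA$.

\begin{theorem}\label{th:red}
From a register machine $P$ and a number $k$ one can compute a one-variable rule $\Rule(P,k)$ with the following properties.
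\begin{enumerate}
\item If $P$ rejects, then $\Rule(P,k)$ belongs to $\vdash_{K\FL}$.
\item Suppose that $P$ accepts and that its registers never exceed $N$. If some $k$-generated subalgebra of $\alg A$ has a subdirectly irreducible quotient with more than $N$ elements, then $\Rule(P,k)$ is refuted by an $\alg A$-Kripke model on a finite tree.
\end{enumerate}
\end{theorem}

\subsection{From clauses to modal rules}
A \termDef{system} $\Sigma$ consists of finitely many predicates, among them a unary predicate $\Start$, and finitely many \termDef{clauses}
\[Q(x_1,\dots,x_n)\ \Leftarrow\ [\gamma]\ \ Q_1(\bar t_1),\dots,Q_m(\bar t_m).\]
Here $m\geq0$ and the predicates $Q_1,\dots,Q_m$ of the body are pairwise distinct. The \termDef{guard} $\gamma$ and the entries of the tuples $\bar t_i$ are propositional formulas in $x_1,\dots,x_\ell$, where $\ell$ is at least every arity. In concrete clauses we rename the variables, write $s=t$ for $s\leftrightarrow t$, write conjunctions as lists, and omit the guard $1$.

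A \termDef{fact} over $\alg A$ is an expression $Q(\bar a)$ with $\bar a$ in $A$. A \termDef{goal} is a fact $\Start(d)$ with $d\neq1$. An \termDef{instance} of a clause is an assignment of $x_1,\dots,x_\ell$ in $A$ giving its guard the value $1$; it turns the head and the body into facts. A fact is \termDef{derivable} if it is obtained by a finite tree of instances. A set $J$ of facts is \termDef{supported} if each member of $J$ is the head of an instance whose body lies in $J$. Members of a supported set need not be derivable.

Let $\rho_1,\dots,\rho_c$ be the clauses of $\Sigma$, and put $h\coloneqq\ell+c+1$. The formula $\mu_j\coloneqq\Diamond^j1\wedge\Box^{j+1}0$ has value $1$ at worlds of height $j$, and $0$ elsewhere. With a single variable $p$, define
\[\widehat{x}_j\coloneqq\Diamond(\mu_j\wedge p),\qquad
\widehat{\rho}_i\coloneqq\Diamond\mu_{\ell+i}\wedge\Diamond\mu_h,\qquad
\widehat Q\coloneqq\bigvee\{\widehat\rho\colon\rho\text{ has head predicate }Q\}.\]
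For a propositional formula $t$, let $\widehat t$ result from replacing each $x_j$ by $\widehat x_j$. Put
\[\mathrm{call}(Q,\bar t)\coloneqq\Diamond\widehat Q\wedge\bigwedge_j\Big(\big(\Diamond(\widehat Q\cdot\widehat x_j)\to\widehat t_j\big)\wedge\big(\widehat t_j\to\Box(\widehat Q\to\widehat x_j)\big)\Big).\]
The rule $\Rule_\Sigma$ has conclusion $\neg\widehat{\Start}\vee\widehat x_1$ and, for each clause $\rho$ as displayed above, the premises
\[\widehat\rho\vee\neg\widehat\rho\qquad\text{and}\qquad\widehat\rho\to\Big(\widehat\gamma\wedge\bigwedge_{i=1}^m\mathrm{call}(Q_i,\bar t_i)\Big).\]
The first of these is needed only for Theorem \ref{th:valued}.

\begin{lemma}\label{lem:trans}
Let $\alg A$ be an \fl-algebra.
\begin{enumerate}
\item If a goal is derivable over $\alg A$, then an $\alg A$-Kripke model on a finite tree refutes $\Rule_\Sigma$.
\item If an $\alg A$-Kripke model refutes $\Rule_\Sigma$, then some supported set over $\alg A$ contains a goal. The set can be chosen finite if the model is finite.
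\end{enumerate}
\end{lemma}
\begin{proof}
(1) Start with the derivation tree. Consider a node that uses $\rho_i$ with assignment $\alpha$. For each $j\in\{1,\dots,\ell,\ell+i,h\}$, attach to it a new path whose first world has height $j$. For $j\leq\ell$, give $p$ the value $\alpha(x_j)$ at that first world. Give $p$ the value $0$ everywhere else.

Worlds on the new paths have at most one successor, so every $\widehat\rho$ is $0$ there and the premises hold. The original nodes have height greater than $h$. Hence, at the node considered, $\widehat x_j$ has value $\alpha(x_j)$, the formula $\widehat\rho_i$ has value $1$, and every other $\widehat\rho$ has value $0$. For each $Q(\bar t)$ in the body of $\rho_i$, exactly one successor gives $\widehat Q$ a non-zero value, namely the corresponding child. There $\widehat Q$ is $1$ and $\widehat x_j$ is $\alpha(t_j)$. So $\mathrm{call}(Q,\bar t)$ has value $1$, as does $\widehat\gamma$. At the root, labelled by $\Start(d)$, the conclusion has value $d\neq1$.

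(2) The formulas $\widehat\rho$ and $\widehat Q$ are variable-free, so their values lie in $\{0,1\}$. Whenever $e(w,\widehat\rho)=1$, the assignment $x_j\mapsto e(w,\widehat x_j)$ is an instance of $\rho$. Let $J$ be the set of heads of these instances. A world where the conclusion fails contributes a goal.

Suppose that $e(w,\widehat\rho)=1$ and that $Q(\bar t)$ occurs in the body of $\rho$. Then $w$ has a successor $v$ with $e(v,\widehat Q)=1$, and
\[e(v,\widehat x_j)\leq e(w,\Diamond(\widehat Q\cdot\widehat x_j))\leq e(w,\widehat t_j)\leq e(w,\Box(\widehat Q\to\widehat x_j))\leq e(v,\widehat x_j).\]
Thus $v$ contributes the required fact, and $J$ is supported.
\end{proof}

\subsection{Counting in an arbitrary algebra}
We now define a system $\Sigma(P,k)$. Every predicate except $\Start$ has additional arguments $g_1,\dots,g_k,u,z$, called \termDef{parameters}. They are passed on unchanged and are not displayed. The $g_i$ stand for generators, and $u,z$ are thresholds for the two tests
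\[x\approx y\ \coloneqq\ u\to(x\leftrightarrow y),\qquad\qquad x\apart y\ \coloneqq\ (x\leftrightarrow y)\to z.\]
Put $r\coloneqq k+5$, and let $f_1(y,y'),\dots,f_r(y,y')$ be the formulas
\[y\wedge y',\quad y\vee y',\quad y\cdot y',\quad y\to y',\quad 0,\quad g_1,\ \dots,\ g_k.\]

Suppose that values of the $g_i$ and a reflexive relation $\approx$ on an algebra are given. The associated \termDef{natural chain} starts with $a_0\coloneqq1$. Once $a_0,\dots,a_n$ are defined, the \termDef{candidates} are the elements $f_l(a_i,a_j)$ with $i,j\leq n$, listed in the lexicographic order of $(i,j,l)$. A candidate $b$ is \termDef{old} if $b\approx a_m$ for some $m\leq n$. We let $a_{n+1}$ be the first candidate that is not old; if there is none, the sequence stops. By reflexivity the $a_n$ are pairwise distinct. They need not be comparable in the lattice order.

The following clauses, where $1\leq l\leq r$, describe the search for the successor $o$ of $x$. The arguments $y,y'$ determine a candidate, and $w$ is the element with which it is being compared.
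\begin{align*}
\Next(x,o)&\Leftarrow\Scan_1(x,o,1,1,1)\tag{S0}\\
\Scan_l(x,o,y,y',w)&\Leftarrow[f_l(y,y')\apart w,\ w=x,\ o=f_l(y,y')]\tag{S1}\\
\Scan_l(x,o,y,y',w)&\Leftarrow[f_l(y,y')\apart w,\ w\apart x]\ \ \Next(w,t),\ \Scan_l(x,o,y,y',t)\tag{S2}\\
\Scan_l(x,o,y,y',w)&\Leftarrow[f_l(y,y')\approx w]\ \ \Scan_{l+1}(x,o,y,y',1)\tag{S3}\\
\Scan_{r+1}(x,o,y,y',w)&\Leftarrow[y'\apart x]\ \ \Next(y',t),\ \Scan_1(x,o,y,t,1)\tag{S4}\\
\Scan_{r+1}(x,o,y,y',w)&\Leftarrow[y'=x,\ y\apart x]\ \ \Next(y,t),\ \Scan_1(x,o,t,1,1)\tag{S5}
\end{align*}

Each state $q$ of $P$ has a predicate $\Conf_q$ with one argument for each register. The number $n$ will be represented by $a_n$. We add the clause
\[\Start(d)\Leftarrow[d=(u\to z)]\ \ \Conf_{q_0}(1,\dots,1),\]
whose instances choose the parameters. According to the instruction at $q$, we also add
\[\begin{array}{ll}
r_i\coloneqq0 & \Conf_q(\bar y)\Leftarrow\Conf_{q'}(\bar y[i/1])\\
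r_i\coloneqq r_j & \Conf_q(\bar y)\Leftarrow\Conf_{q'}(\bar y[i/y_j])\\
r_i\coloneqq r_i+1\qquad & \Conf_q(\bar y)\Leftarrow\Next(y_i,t),\ \Conf_{q'}(\bar y[i/t])\\
\text{test }r_i=r_j & \Conf_q(\bar y)\Leftarrow[y_i=y_j]\ \Conf_{q'}(\bar y)\quad\text{and}\quad\Conf_q(\bar y)\Leftarrow[y_i\apart y_j]\ \Conf_{q''}(\bar y)\\
\text{accept} & \Conf_q(\bar y)\Leftarrow\text{(empty body)},
\end{array}\]
where $\bar y[i/t]$ is $\bar y$ with its $i$-th entry replaced by $t$. Rejecting states have no clause. This completes $\Sigma(P,k)$, and we put $\Rule(P,k)\coloneqq\Rule_{\Sigma(P,k)}$.

If the parameters satisfy $u\nleq z$, then the relations defined by the two tests are disjoint. Since $\approx$ is reflexive, $\apart$ is irreflexive. The next lemma uses nothing else about them; in particular, $\approx$ need not be transitive.

\begin{lemma}\label{lem:next}
Let $J$ be a supported set. Fix parameters with $u\nleq z$, and let $a_0,a_1,\dots$ be their natural chain. If $a_n$ is defined and $\Next(a_n,o)\in J$, then $a_{n+1}$ is defined, $o=a_{n+1}$, and $a_{n+1}\apart a_m$ for all $m\leq n$.
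\end{lemma}
\begin{proof}
We use strong induction on $n$. A \emph{position} is a tuple $(i,j,l,m)$ with $0\leq i,j,m\leq n$ and $1\leq l\leq r+1$. Its fact is $\Scan_l(a_n,o,a_i,a_j,a_m)$. Call the position \emph{good} if all candidates with index before $(i,j,l)$ are old and, when $l\leq r$, also $f_l(a_i,a_j)\apart a_{m'}$ for all $m'<m$.

The position $(0,0,1,0)$ is good, and its fact is in $J$ by (S0). Let $(i,j,l,m)$ be the lexicographically last good position whose fact is in $J$, and consider an instance supporting that fact.
\begin{itemize}
\item For (S2), the guard $a_m\apart a_n$ gives $m<n$. By induction $t=a_{m+1}$, so the body contains the fact of $(i,j,l,m+1)$.
\item For (S3), the current candidate is old, and the body is the fact of $(i,j,l+1,0)$.
\item For (S4), we have $j<n$ and $t=a_{j+1}$, so the body contains the fact of $(i,j+1,1,0)$.
\item For (S5), we have $j=n$, $i<n$ and $t=a_{i+1}$, so the body contains the fact of $(i+1,0,1,0)$.
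\end{itemize}
Each case yields a later good position whose fact is in $J$, which is impossible. So the clause is (S1). Its guard gives $m=n$ and $o=f_l(a_i,a_j)$. Together with goodness, it gives $o\apart a_{m'}$ for all $m'\leq n$. Hence $o$ is the first candidate that is not old.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that a supported set $J$ for $\Sigma(P,k)$ contains a goal. Then $P$ does not reject. Moreover, if the registers of $P$ take arbitrarily large values, there are $z\neq1$ and an infinite set $X$ of elements occurring in $J$ such that $(a\leftrightarrow b)\leq z$ for all distinct $a,b\in X$.
\end{lemma}
\begin{proof}
The instance supporting the goal provides parameters with $u\nleq z$ for which $\Conf_{q_0}(a_0,\dots,a_0)\in J$. By induction along the run, whenever $P$ is in state $q$ with register values $n_1,\dots,n_s$, the elements $a_{n_i}$ are defined and $\Conf_q(a_{n_1},\dots,a_{n_s})\in J$. For increments this is Lemma \ref{lem:next}. For tests, $a_m=a_n$ implies $m=n$, and $a_m\apart a_n$ implies $m\neq n$. The other instructions are immediate.

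As rejecting states have no clause, none is reached. If the register values are unbounded, every number is incremented at some time. Lemma \ref{lem:next} then shows that $X\coloneqq\{a_n\colon n\in\mathbb N\}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:red}]
Part (1) follows from Lemmas \ref{lem:trans}(2) and \ref{lem:sound}.

For (2), let $\alg B\leq\alg A$ be generated by $g_1,\dots,g_k$, and let $\alg B/\theta$ be subdirectly irreducible with more than $N$ elements. For the moment, ignore $u$ and $z$, and read $\approx$ as $\theta$ and $\apart$ as its complement in $B^2$. The members of the natural chain then lie in distinct $\theta$-classes. If it stops at $a_n$, these classes form a subalgebra containing the generators, so $|B/\theta|=n+1$. Hence $a_0,\dots,a_N$ are defined.

Under this reading, $\Next(a_n,a_{n+1})$ is derivable for every $n<N$, by strong induction on $n$. Indeed, start with (S0). An old candidate is compared with $a_0,a_1,\dots$ by (S2) until its class is met, and is then dismissed by (S3). Clauses (S4) and (S5) pass to the next pair $(i,j)$. On reaching the first candidate that is not old, $n$ applications of (S2) and one of (S1) finish the search. All auxiliary facts have the form $\Next(a_m,a_{m+1})$ with $m<n$. Following the accepting run of $P$, we now obtain a finite derivation of $\Conf_{q_0}(1,\dots,1)$.

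This derivation uses finitely many tests. Define
\[u\coloneqq\bigwedge\{a\leftrightarrow b\colon a\approx b\text{ is used}\},\qquad z\coloneqq\bigvee\{a\leftrightarrow b\colon a\apart b\text{ is used}\}.\]
With these parameters, all its guards have value $1$ in their original meaning. Clearly $u/\theta=1$. On the other hand, $z/\theta$ is a finite join of elements different from $1$, so $z/\theta\neq1$ by (F1). Therefore $u\nleq z$, and $\Start(u\to z)$ is a derivable goal. Lemma \ref{lem:trans}(1) concludes the proof.
\end{proof}

A diagonal argument now turns any decision procedure into a bound on subalgebras.

\begin{lemma}\label{lem:diag}
Let $D\subseteq{\vdash_{T\cA}}$ be a decidable set that contains $\Rule(P,k)$ whenever $P$ rejects. Then $\cA$ is recursively locally finite.
\end{lemma}
\begin{proof}
By the Recursion Theorem with parameters, there is a recursive function $e$ such that $\{e(k)\}(0)$ is $1$ if $\Rule(P_{e(k)},k)\in D$, and $0$ otherwise. In the second case $P_{e(k)}$ would reject, contrary to the assumption on $D$. So $P_{e(k)}$ accepts and $\Rule(P_{e(k)},k)\in D$.

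By running this machine we compute a bound $N(k)\geq1$ on its registers. Let $\alg B$ be a $k$-generated subalgebra of a member of $\cA$. Since $D\subseteq{\vdash_{T\cA}}$, Theorem \ref{th:red}(2) shows that all subdirectly irreducible quotients of $\alg B$ have at most $N(k)$ elements. By Birkhoff's subdirect representation theorem and Lemma \ref{lem:bound}, $|B|\leq\beta(k,N(k))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:undec}]
The one-variable fragment of $\vdash_\cC$ is contained in $\vdash_{T\cA}$. By Theorem \ref{th:red}(1), it contains $\Rule(P,k)$ whenever $P$ rejects. By Lemma \ref{lem:diag} it is undecidable.
\end{proof}

The same rules serve for models with \termDef{valued accessibility}, the usual semantics of fuzzy description logic. There $R\colon W^2\to A$, and
\[e(w,\Box\psi)\coloneqq\bigwedge_{v\in W}\big(R(w,v)\to e(v,\psi)\big),\qquad e(w,\Diamond\psi)\coloneqq\bigvee_{v\in W}R(w,v)\cdot e(v,\psi).\]
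Values now pass between worlds only approximately. The Appendix shows how to control the errors and proves the following.

\begin{theorem}\label{th:valued}
Suppose that $\cA$ is not recursively locally finite, and that each of its members is an MTL-algebra or is $n$-contractive for some $n$. Then the global logic of safe models over $\cA$ with valued accessibility has an undecidable one-variable fragment.
\end{theorem}

\section{The exact role of local finiteness}\label{sec:exact}

\begin{theorem}\label{th:exact}
For every class $\cA$ of \fl-algebras the following are equivalent:
\begin{enumerate}
\item $\cA$ is recursively locally finite;
\item there is a decidable set $D$ with ${\vdash_{K\FL}}\subseteq D\subseteq{\vdash_{K\cA}}$;
\item some decidable subset of $\vdash_{T\cA}$ contains all one-variable rules of $\vdash_{K\FL}$.
\end{enumerate}
\end{theorem}

The implication $(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(1)$ follows from Theorem \ref{th:red}(1) and Lemma \ref{lem:diag}. For $(1)\Rightarrow(2)$ we cut a model into finitely many kinds of finite pieces, and reassemble them over an algebra that may lie outside $\cA$. This uses the superamalgamation property, a known consequence of (F4) whose proof is recalled in the Appendix.

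\begin{lemma}\label{lem:super}
Let $\alg B_1,\alg B_2$ be \fl-algebras whose intersection is a common subalgebra $\alg C$. They embed into one \fl-algebra, by maps agreeing on $C$, so that whenever $\{i,j\}=\{1,2\}$, $a\in B_i$, $b\in B_j$ and $a\leq b$, there is $d\in C$ with $a\leq d\leq b$.
\end{lemma}

Fix a rule $\langle\Gamma,\varphi\rangle$, let $\Phi$ be its set of subformulas, and put $k\coloneqq|\Phi|$. A \termDef{state} in $\alg A$ is a map $s\colon\Phi\to A$ that respects the propositional connectives and constants and sends each member of $\Gamma$ to $1$. For states $s,t$ in the same algebra, write $s\rhd t$ if
\[s(\Box\psi)\leq t(\psi)\ \text{ for all }\Box\psi\in\Phi,\qquad t(\psi)\leq s(\Diamond\psi)\ \text{ for all }\Diamond\psi\in\Phi.\]
Let $\langle s\rangle$ and $\langle s,t\rangle$ be the subalgebras generated by their values. The \termDef{type} of $s$ is $(\langle s\rangle,s)$, and the \termDef{link} of a pair $s\rhd t$ is $(\langle s,t\rangle,s,t)$, both taken up to isomorphism. The source and target of this link are the types of $s$ and $t$. The algebra of the source is canonically a subalgebra of the algebra of the link.

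\begin{definition}
A \termDef{quasi-refutation} consists of a finite set $S$ of types and a finite set $L$ of links with sources and targets in $S$, all with finite algebras, such that $s(\varphi)\neq1$ for some $(\alg B,s)\in S$, and such that for all $(\alg B,s)\in S$ and $d\in B$:
\begin{itemize}
\item[$(\Box)$] if $\Box\psi\in\Phi$ and $d\leq t(\psi)$ in every link $(\alg C,s,t)\in L$ with this source, then $d\leq s(\Box\psi)$;
\item[$(\Diamond)$] if $\Diamond\psi\in\Phi$ and $t(\psi)\leq d$ in every link $(\alg C,s,t)\in L$ with this source, then $s(\Diamond\psi)\leq d$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:quasi}
A rule with a quasi-refutation is refuted by a model in $K\FL$.
\end{lemma}
\begin{proof}
We build a tree, a state $s_w$ for each of its worlds, and algebras $\alg A_0\leq\alg A_1\leq\cdots$. Start with $(\alg A_0,s)\in S$ such that $s(\varphi)\neq1$, and a root carrying $s$.

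At step $n$, choose an existing world $w$ and a link $(\alg C,s,t)\in L$ whose source is the type of $s_w$. Amalgamate $\alg A_n$ and a fresh copy of $\alg C$ over $\langle s_w\rangle$ by Lemma \ref{lem:super}, obtaining $\alg A_{n+1}$. Give $w$ a new child $v$, and let $s_v$ be the copy of $t$. Arrange the choices so that every eligible pair of a world and a link is chosen infinitely often. (If no link leaves the type of the root, no step is needed.) Let $\alg A$ be the union of the algebras.

Let $\Box\psi\in\Phi$. By construction, $s_w(\Box\psi)$ is a lower bound of the values $s_v(\psi)$ at the children $v$ of $w$. Let $a\in A$ be any lower bound. For each link $\lambda$ leaving the type of $s_w$, consider a step treating $(w,\lambda)$ after $a$ has appeared, and the child $v$ it creates. Lemma \ref{lem:super} gives $d_\lambda\in\langle s_w\rangle$ with $a\leq d_\lambda\leq s_v(\psi)$. The finite meet $d$ of the $d_\lambda$ satisfies the hypothesis of $(\Box)$, so $a\leq d\leq s_w(\Box\psi)$. Thus $s_w(\Box\psi)=\bigwedge_v s_v(\psi)$ in $\alg A$. Dually, $s_w(\Diamond\psi)=\bigvee_v s_v(\psi)$ for $\Diamond\psi\in\Phi$.

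By (F3), these equalities persist in a complete extension of $\alg A$, over which every model is safe. Put $e(w,p)\coloneqq s_w(p)$ for the variables $p\in\Phi$, and give the other variables the value $0$. By induction, $e(w,\psi)=s_w(\psi)$ for all $\psi\in\Phi$, so the model refutes the rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}, $(1)\Rightarrow(2)$]
Let $f$ be a recursive bound for $\cA$. Let $D$ be the set of rules that have no quasi-refutation with all algebras of size at most $f(2k)$, where $k$ is the number of subformulas. A finite search decides $D$, and ${\vdash_{K\FL}}\subseteq D$ by Lemma \ref{lem:quasi}.

Suppose that a model in $K\cA$ refutes a rule. Take the types of the states $e(w,\cdot)$ and the links of the pairs of worlds in $R$. Their algebras have at most $f(2k)$ elements, so there are finitely many of them. Conditions $(\Box)$ and $(\Diamond)$ hold by the definition of infimum and supremum. Hence the rule is not in $D$.
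\end{proof}

The logic $\vdash_{K\cA}$ itself cannot always serve as $D$, even when the propositional logic is finitely axiomatized and decidable. The reason is that premises can define a successor function that no term computes.

\begin{theorem}\label{th:counter}
There is a finitely axiomatized, recursively locally finite variety $\cV$ of \fl-algebras such that $\vdash_{K\cV}$ is undecidable.
\end{theorem}
\begin{proof}
Consider the subdirectly irreducible algebras satisfying $x\vee y\vee\neg(xy)=1$. By (F1), they have $ab=0$ whenever $a,b\neq1$. So $a\neq1$ is equivalent to $\neg(a^2)=1$. Using (F1) again, every quantifier-free condition is equivalent, uniformly in these algebras, to one equation $\tau=1$. We may therefore use such conditions as identities and as guards.

If such an algebra has more than two elements, it has a greatest element $c$ below $1$, equal to $\neg a$ for every $a\neq0,1$. Both $ab$ and $a\to b$ always belong to $\{0,c,1,a,b\}$. Call $a$ \emph{inner} if $a\notin\{0,1,\neg a\}$, that is, if $a\notin\{0,c,1\}$. Call two elements \emph{neighbours} if they are inner, distinct and comparable. Let $\cV$ be axiomatized by the identity above and the identity saying that no element has three neighbours.

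Let $X$ be a set of $k$ elements in a subdirectly irreducible member of $\cV$ with more than two elements. Obtain $X'$ by adding $0,c,1$ and the elements with two neighbours in $X$; then $|X'|\leq2k+3$. We check that $X'$ is a subalgebra. Suppose that $d\notin\{0,c,1,a,b\}$ is the meet or the join of $a,b\in X'$. Then $a,b$ are incomparable, hence inner, and are the two neighbours of $d$. If both lie in $X$, then $d\in X'$. If, say, $a\notin X$, then all neighbours of $a$ lie in $X$, so $d\in X$. By Lemma \ref{lem:bound}, $\cV$ is recursively locally finite.

Given a machine $P$, form a system in which registers hold pairs and the parameter is a pair $g=(g_0,g_1)$. Use the clauses for the predicates $\Conf_q$ from Section \ref{sec:undec}, with $g$ in place of $1$ and inequality of pairs in place of $\apart$, together with
\begin{align*}
\Start(d)&\Leftarrow[d=0,\ g_0\text{ and }g_1\text{ are neighbours}]\ \ \Conf_{q_0}(g,\dots,g),\\
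\Next((x,y),(x',y'))&\Leftarrow[x'=y,\ y'\text{ is a neighbour of }y,\ y'\neq x,\ (x',y')\neq g].
\end{align*}
In a subdirectly irreducible member of $\cV$, the last guard defines an injective partial function on ordered pairs of neighbours, whose range omits $g$. Its iterates on $g$ are therefore distinct. As in Lemma \ref{lem:sound}, if $P$ rejects, no supported set over such an algebra contains a goal. The same follows over every member of $\cV$, because the only possible goal is $\Start(0)$ and supported sets pass to subdirectly irreducible quotients. So the rule of the system belongs to $\vdash_{K\cV}$.

If $P$ accepts, take a sufficiently long finite zigzag $b_0<b_1>b_2<\cdots$. Add $0$ below it and $c<1$ above it, and put $ab\coloneqq0$ for $a,b\neq1$. This is a simple member of $\cV$. Representing $n$ by $(b_n,b_{n+1})$ gives a derivation of $\Start(0)$, so the rule is refuted. A decision procedure for $\vdash_{K\cV}$ would thus separate accepting from rejecting machines.
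\end{proof}

\section{Non-axiomatizability}\label{sec:nonax}

Call an \fl-algebra \termDef{totally bounded} if there are no $z\neq1$ and infinite subset $X$ such that $(a\leftrightarrow b)\leq z$ for all distinct $a,b\in X$. Finite algebras are totally bounded. So is every subalgebra of a compact Hausdorff algebra with continuous operations, such as the standard MV-algebra. Indeed, for $z\neq1$ the set $\{(a,b)\colon(a\leftrightarrow b)\leq z\}$ is closed and misses the diagonal, whereas an infinite $X$ has an accumulation point.

\begin{theorem}\label{th:nonax}
Let $\cA$ be a class of \fl-algebras that is not locally finite. The one-variable fragment of $\vdash_{\omega K\cA}$ is $\Pi_1$-hard. If the members of $\cA$ are totally bounded, so is that of $\vdash_{K\cA}$. In these cases the logic has no recursive axiomatization by finitary rules.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:bound}, there is $k$ such that no finite number bounds the sizes of the subdirectly irreducible quotients of $k$-generated subalgebras of members of $\cA$. Given a machine $M$, let $P$ simulate $M$, increment an extra register after each simulated step, and accept if $M$ halts.

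If $M$ halts, then $\Rule(P,k)$ is refuted in $T\cA$ by Theorem \ref{th:red}(2). Otherwise the registers of $P$ are unbounded. By Lemmas \ref{lem:trans}(2) and \ref{lem:sound}, any model refuting $\Rule(P,k)$ is then infinite, and its algebra is not totally bounded. Thus $\Rule(P,k)$ belongs to the logic in question exactly when $M$ does not halt. Finally, a recursive axiomatization by finitary rules would make the logic recursively enumerable.
\end{proof}

For example, the global modal logics of all finite Heyting algebras and of all finite $3$-contractive chains are not axiomatizable. The theorem also gives the standard \L ukasiewicz case of \cite{Vi} with one variable. For the standard Product algebra, which is not totally bounded, it covers only finite models.

\section{The extensions of Basic Logic}\label{sec:BL}

The consistent axiomatic extensions of Basic Logic correspond to the non-trivial varieties of BL-algebras. We evaluate models over the chains of the variety, as in the general semantics of predicate fuzzy logics \cite{Ha98}.

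\begin{theorem}\label{th:BL}
Let $\cV$ be a non-trivial variety of BL-algebras, and let $\cA$ be the class of its chains. If $\cV$ is $n$-contractive for some $n$, then $\vdash_{K\cA}$ is \textsc{ExpTime}-complete. Otherwise it is undecidable, even in one variable.
\end{theorem}

In the second case the powers of a free generator are distinct. Since $\cA$ generates $\cV$, Theorem \ref{th:undec} applies. In the first case, adding the premises $p\vee\neg p$ reduces classical global consequence, which is \textsc{ExpTime}-hard \cite[Chapter 6]{BRV}, to $\vdash_{K\cA}$. It remains to prove the upper bound, so fix an $n$-contractive $\cV$.

A \termDef{coloured order} is a linear order $I$ with a map $c\colon I\to\{1,\dots,n\}$. If $I$ has a least element, let $\alg A(I)$ consist of the pairs $(i,j)$ with $i\in I$ and $0\leq j<c(i)$, ordered lexicographically, and a top element $1$. Put
\[(i,j)\cdot(i,j')\coloneqq(i,\max\{0,j+j'-c(i)\}),\]
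and let all other products be minima. For $a>b$ the residuum $a\to b$ is $b$, except that $(i,j)\to(i,j')=(i,c(i)-j+j')$. Every $n$-contractive BL-chain is an ordinal sum of MV-chains with at most $n+1$ elements \cite{BM}. In other words, every non-trivial one has the form $\alg A(I)$.

A word over $\{1,\dots,n\}$ \termDef{occurs} in a coloured order if it is the sequence of colours of an increasing tuple. Regard words as finite coloured orders, and put $L_b\coloneqq\{w\colon\alg A(bw)\in\cV\}$ for each colour $b$. This set is closed under deleting letters and under changing letters to $1$, since both operations give subalgebras. By Higman's lemma \cite{Hi}, its complement has finitely many minimal words in the subword order. Let $N\geq1$ bound their lengths for all $b$. Each finite subset of $\alg A(I)$ lies in a subalgebra $\alg A(I_0)$ with $I_0$ finite and $\min I\in I_0$. Hence
\begin{equation}\label{eq:member}
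\alg A(I)\in\cV\iff\text{all words of length}\leq N\text{ occurring in }I\setminus\{\min I\}\text{ lie in }L_{c(\min I)}.
\end{equation}

A \termDef{block} with palette $B$, where $1\in B\subseteq\{1,\dots,n\}$, is an open, half-open or closed real unit interval coloured from $B$, in which each colour of $B\setminus\{1\}$ occupies a countable dense set. A \termDef{regular order} is a finite concatenation of \termDef{parts}, each a point or a block, that has a least element and satisfies the following: of any two consecutive parts, the first has a maximum or the second has a minimum. For a regular order $J$, the algebra $\alg A(J)$ is complete.

Any two non-empty open real intervals inside blocks with the same palette are isomorphic as coloured orders. To see this, take in each the points of colour other than $1$ together with a countable dense set of points of colour $1$, apply back-and-forth, and extend to the completions. In particular, there are finitely many regular orders with a given number of parts, up to isomorphism.

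\begin{lemma}\label{lem:embed}
Every countable $\alg A(I)\in\cV$ embeds, with all existing infima and suprema preserved, into some $\alg A(J)\in\cV$ where $J$ is regular and has at most $2(2N)^n+1$ parts.
\end{lemma}
\begin{proof}
Call a convex set \emph{rich} if every word of length $N$ over its colours occurs in it. We claim that a convex set $X$ with $m$ colours splits into at most $(2N)^m$ convex pieces, each rich or a singleton. This is clear if $X$ is empty or rich. Otherwise $X$ omits a word $b_1\cdots b_N$ over its colours. For $x\in X$, let $h(x)<N$ be the length of the longest prefix of this word occurring in $\{y\in X\colon y\leq x\}$. Each set $h^{-1}(j)$ is convex, and only its least element, if it has one, can have colour $b_{j+1}$. So $X$ splits into at most $N$ singletons and $N$ convex sets with fewer colours. The claim follows by induction.

Split $I\setminus\{\min I\}$ in this way, and treat $\{\min I\}$ as one more piece. Replace each piece $Y$ with more than one point by a block, as follows. Insert a copy of $\mathbb Q$ between any two consecutive points of $Y$. Identify the resulting countable dense order with the rational points of a real unit interval having the same kind of endpoints. Extend the colouring of $Y$ to a block whose palette consists of $1$ and the colours of $Y$. The inclusion of $Y$ is cofinal and coinitial, and preserves existing infima and suprema of non-empty sets.

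Wherever a piece without maximum is followed by one without minimum, insert a point of colour $1$. The resulting order $J$ is regular, with the stated bound on its parts. Counting each inserted point with the block on its left, richness shows that every word of length at most $N$ in $J\setminus\{\min J\}$ comes from a word occurring in $I\setminus\{\min I\}$ by changing some letters to $1$. So $\alg A(J)\in\cV$ by \eqref{eq:member}.

Since points were inserted between pieces only at gaps of $I$, the inclusion $I\subseteq J$ preserves existing infima and suprema of non-empty sets. It is also cofinal. In $\alg A(I)$, an unattained supremum of a non-empty set is either $1$, when the first coordinates are cofinal, or $(i,0)$, where $i$ is their supremum. An unattained infimum is $(i,c(i)-1)$, where $i$ is their infimum. These are all preserved in $\alg A(J)$, as are $0$ and $1$.
\end{proof}

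\begin{lemma}\label{lem:elim}
For every regular order $J$, the logic $\vdash_{K\{\alg A(J)\}}$ is in \textsc{ExpTime}.
\end{lemma}
\begin{proof}
The \emph{pattern} of a tuple in $\alg A(J)$ records which entries are $1$ and how the first coordinates of the other entries are ordered. For each entry $(i,j)$, it also records $j$, the colour of $i$, the part containing $i$, and whether $i$ is the minimum or the maximum of that part. Let $G$ be the group of automorphisms of $J$ that map each part onto itself, acting on $\alg A(J)$. By the isomorphism of open intervals noted above, patterns describe exactly the $G$-orbits. The patterns of $m$-tuples can be listed in time $2^{O(m\log m)}$, and the order and the graphs of the operations can be read from them.

Given a rule with $k$ subformulas, use the notation of Section \ref{sec:exact}. Let $S_0$ be the set of all states in $\alg A(J)$. Let $S_{m+1}$ consist of those $s\in S_m$ for which
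\[s(\Box\psi)=\bigwedge\{t(\psi)\colon t\in S_m,\ s\rhd t\},\qquad s(\Diamond\psi)=\bigvee\{t(\psi)\colon t\in S_m,\ s\rhd t\}\]
for all $\Box\psi\in\Phi$ and all $\Diamond\psi\in\Phi$, respectively. Each $S_m$ is $G$-invariant, so it is given by a set of patterns. The first equality fails exactly when there is $d>s(\Box\psi)$ such that no $t\in S_m$ with $s\rhd t$ has $t(\psi)<d$. This and its dual can be tested by listing the patterns of the $(2k+1)$-tuples $(s,d,t)$. Hence the sequence stabilizes at a set $S_\infty$ computable in exponential time.

If $S_\infty$ is non-empty, it is a model of $\Gamma$ with accessibility $\rhd$ and $e(s,\psi)=s(\psi)$ for $\psi\in\Phi$. Conversely, the states of any model of $\Gamma$ lie in every $S_m$, by induction on $m$. Indeed, the states of the actual successors already give the required infima and suprema, and further states $t$ with $s\rhd t$ do not change them. Thus the rule is valid if and only if $s(\varphi)=1$ for all $s\in S_\infty$.
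\end{proof}

\begin{proof}[Proof of Theorem \ref{th:BL}]
Suppose that a model over $\alg A\in\cA$ refutes a rule. Regard its frame, the algebra $\alg A$ and the maps $e(\cdot,\psi)$, for $\psi\in\Phi$, as a two-sorted structure. The semantic clauses for $\Phi$ and the failure of the rule are first-order properties, so they hold in a countable elementary substructure. Applying Lemma \ref{lem:embed} to its algebra gives a refuting model over some $\alg A(J)\in\cV$. This model is safe because $\alg A(J)$ is complete.

Up to isomorphism, $J$ comes from a finite list depending only on $\cV$. So $\vdash_{K\cA}$ is a finite intersection of logics covered by Lemma \ref{lem:elim}.
\end{proof}

We leave open which locally finite classes have a decidable global modal logic in general, and whether the additional hypothesis in Theorem \ref{th:valued} can be removed.

\section{Appendix}

\subsection*{Proof of Theorem \ref{th:valued}}
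We first check that, in every $\alg A\in\cA$ and for every $m\geq1$,
\begin{equation}\label{eq:powers}
\bigvee X=1\quad\text{implies}\quad\bigvee\{x^m\colon x\in X\}=1.
\end{equation}
For some $n$, the algebra satisfies $x_1\cdots x_n\leq x_1^2\vee\dots\vee x_n^2$. In chains, and hence in MTL-algebras, this holds with $n=2$. In an $n$-contractive algebra, $x_1\cdots x_n\leq(x_1\vee\dots\vee x_n)^{n+1}$, and each monomial in the expansion of the right side repeats a factor. Products distribute over existing suprema, so if $\bigvee X=1$, the products of $n$ members of $X$ also have supremum $1$. This proves \eqref{eq:powers} for $m=2$, and iteration gives the general case.

Models in $T\cA$ are models with valued accessibility whose relation takes values in $\{0,1\}$. By Lemma \ref{lem:diag}, it therefore suffices to show that, if $P$ rejects, no model over $\cA$ with valued accessibility refutes $\Rule(P,k)$.

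Let $E$ be the set of pairs $\varepsilon=(\rho,Q(\bar t))$ where $\rho$ is a clause of $\Sigma(P,k)$ and $Q(\bar t)$ occurs in its body. For each finite sequence $\sigma\in E^*$, take propositional variables $x_1^\sigma,\dots,x_\ell^\sigma$ and a variable $b_\rho^\sigma$ for each clause. Write $t^\sigma$ for $t(x_1^\sigma,\dots,x_\ell^\sigma)$, and $b_Q^\sigma$ for the join of the $b_\rho^\sigma$ such that $\rho$ has head predicate $Q$. Let $\Delta$ consist of all formulas $b_\rho^\sigma\vee\neg b_\rho^\sigma$ and $b_\rho^\sigma\to\gamma_\rho^\sigma$, where $\gamma_\rho$ is the guard of $\rho$. Put
\[\lambda_{\sigma\varepsilon}\coloneqq\neg b_\rho^\sigma\vee\Big(b_Q^{\sigma\varepsilon}\wedge\bigwedge_j(t_j^\sigma\leftrightarrow x_j^{\sigma\varepsilon})\Big),\qquad\chi\coloneqq\neg b_{\Start}^\emptyset\vee x_1^\emptyset.\]

The formula $\chi$ follows over $\FL$ from $\Delta$ and the $\lambda_{\sigma\varepsilon}$. Otherwise some assignment in a subdirectly irreducible algebra would refute this consequence. By (F1), each $b_\rho^\sigma$ would be $0$ or $1$. The heads of the instances with $b_\rho^\sigma=1$ would then form a supported set containing a goal, contrary to Lemma \ref{lem:sound}. By (F2), there are $m\geq1$ and a finite non-empty prefix-closed set $F\subseteq E^*$ such that
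\begin{equation}\label{eq:finite}
\Delta\models\Big(\prod_{\emptyset\neq\sigma\in F}\lambda_\sigma^m\Big)\to\chi.
\end{equation}

Suppose now that a model satisfies the premises of $\Rule(P,k)$, and that its conclusion has value $d\neq1$ at a world $w_\emptyset$. Any choice of worlds $w_\sigma$ gives an assignment $x_j^\sigma\mapsto e(w_\sigma,\widehat x_j)$, $b_\rho^\sigma\mapsto e(w_\sigma,\widehat\rho)$. It satisfies $\Delta$ and gives $\chi$ the value $d$.

Fix $w_\sigma$ and $\varepsilon=(\rho,Q(\bar t))$, and let $\lambda(v)$ be the value of $\lambda_{\sigma\varepsilon}$ when $w_{\sigma\varepsilon}=v$. Put $a\coloneqq e(w_\sigma,\widehat\rho)$ and $r_v\coloneqq R(w_\sigma,v)\cdot e(v,\widehat Q)$. The premise for $\rho$ and residuation give
\[a\leq\bigvee_v r_v\qquad\text{and}\qquad a\,r_v\leq e(w_\sigma,\widehat t_j)\leftrightarrow e(v,\widehat x_j).\]
Also $r_v\leq e(v,\widehat Q)$, so $\lambda(v)\geq\neg a\vee a\,r_v$. Every upper bound of the $\lambda(v)$ is therefore at least $\neg a\vee a^2\geq(a\vee\neg a)^2=1$. By \eqref{eq:powers}, $\bigvee_v\lambda(v)^m=1$. Consequently, for every $\pi\nleq d$ there is $v$ with $\pi\cdot\lambda(v)^m\nleq d$.

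Starting with $\pi=1$, choose in this way the worlds $w_\sigma$ for $\sigma\in F$, in order of length. Choose the remaining worlds arbitrarily. The product in \eqref{eq:finite} then has a value not below $d$, a contradiction. \qed

\subsection*{Proof of Lemma \ref{lem:super}}
Take a variable $p_b$ for each $b\in B_1\cup B_2$. Let $\Delta_i$ be the set of formulas in the variables for $B_i$ that have value $1$ in $\alg B_i$ under $p_b\mapsto b$. It is closed under products.

Let $\{i,j\}=\{1,2\}$, and suppose that $\Delta_1\cup\Delta_2\models\alpha\to\beta$, where $\alpha$ uses variables for $B_i$ and $\beta$ uses variables for $B_j$. By (F2), $\models\delta_i\alpha\to(\delta_j\to\beta)$ for some $\delta_i\in\Delta_i$ and $\delta_j\in\Delta_j$. An interpolant given by (F4) uses only variables for $C$. Its value $d\in C$ lies above the value of $\alpha$ in $\alg B_i$ and below the value of $\beta$ in $\alg B_j$.

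Now identify formulas $\alpha,\beta$ when $\Delta_1\cup\Delta_2\models\alpha\leftrightarrow\beta$. The quotient is an \fl-algebra, and $b\mapsto[p_b]$ defines homomorphisms from $\alg B_1$ and $\alg B_2$ into it that agree on $C$. The previous paragraph with $\alpha=1$ and $\beta=(p_b\leftrightarrow p_{b'})$ shows that they are injective. With $\alpha=p_a$ and $\beta=p_b$, it gives the required intermediate element. \qed

\end{document}
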